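\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Fpbar}{{\overline{\mathbf F}_p}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CH}{\operatorname{CH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
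\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Noncritical functions in characteristic $p$]{Noncritical functions on affine varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R25; Secondary 14G17, 13C10, 14C25}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $n \ge 3$ over $\Fpbar$. Then $X$ has a regular function without critical points. More generally, every closed subset of $X$ is the critical locus of a regular function. These are algebraic counterparts of theorems of Gunning--Narasimhan and Forstneri\v{c} on Stein manifolds. Over any algebraically closed field of characteristic $p \ge 5$, we prove that a smooth affine variety of dimension $n \ge 3$ has a function without critical points if and only if its top Chern class vanishes.
\end{abstract}

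\maketitle

\section{Introduction}
\label{introduction}

Gunning and Narasimhan~\cite{GN} proved that every open Riemann surface has a holomorphic function whose differential is nowhere zero. Such a function is called {\em noncritical}. The corresponding question for Stein manifolds of higher dimension stayed open until Forstneri\v{c}~\cite{F03} answered it affirmatively. His function is the limit of an infinite process that pushes critical points out of larger and larger compact sets. If the manifold is an affine variety, the process gives no regular function. General position does not give one either: on a variety of dimension $n$, the vanishing of $df$ at a point is $n$ conditions, so a general $f$ is expected to have isolated critical points.

Forstneri\v{c}~\cite[\S7.5]{Fsurvey} asked how much of his theory survives in the algebraic category. He wrote in the setting of complex manifolds, but the basic question makes sense over any field: which smooth affine varieties admit a smooth morphism to $\Aff^1$? We answer it in dimension at least $3$, over $\Fpbar$ for every $p$, and over all algebraically closed fields of characteristic at least $5$.

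The closest earlier result in characteristic $p$ that we know is Kedlaya's theorem~\cite{Ke} that a smooth variety is covered by open sets that are finite \'etale over $\Aff^n$. It provides noncritical functions after the variety is shrunk. The case of curves was studied by Zapponi~\cite{Za}.

Throughout, varieties are integral, and points are closed points.

\begin{theorem}[Noncritical functions]
\label{main}
Let $X$ be a smooth affine variety of dimension $n \ge 3$ over $\Fpbar$. Then there exists $f \in \OO(X)$ such that $df$ vanishes nowhere. Equivalently, there exists a smooth morphism $X \to \Aff^1$.
\end{theorem}

\begin{rems}
\hfill
\begin{enumerate}
\item The characteristics $2$ and $3$ are included.
\item A nowhere vanishing $1$-form on $X$ exists by the work of Mohan Kumar, Murthy, and Roy~\cite{MKMR}. What is new is that the form can be taken to be exact.
\item The statement is false for $n=1$, even if $\Omega_X$ is trivial. On an ordinary elliptic curve with the origin removed, the nowhere vanishing forms are the nonzero invariant ones, and they are not exact.
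\item We do not know whether the statement holds for $n=2$, and our method says nothing in characteristic~$0$. See Section~\ref{open}.
\end{enumerate}
\end{rems}

Here is the idea of the proof. Take a general $f$, with finite critical set $S$. We place $f$ in a family $F(x,\sigma)$, indexed by $\sigma \in \PP^1$, in which the points of $S$ travel along a curve $C_1 \subset X$ and leave $X$ as $\sigma$ goes from $0$ to $\infty$. Meanwhile other critical points enter $X$ and sweep out a set $C_2$. For $n \ge 3$ one can keep $C_2$ away from $C_1$. We would then like to use $\sigma=\infty$ near $C_1$ and $\sigma=0$ near $C_2$. Letting $\sigma$ depend on $x$ normally adds a term to the differential, but it adds nothing if $\sigma$ is a $p$-th power. So we substitute $\sigma=(\beta/\alpha)^p$, where $\alpha+\beta=1$ is a partition of unity separating $C_1$ from $C_2$, and clear denominators.

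Most of the work lies in constructing the family. The travelling points collide, and at a collision the obvious family has extra critical branches. We arrange for the extra branches to be defined by equations involving a $p$-th power. Such branches are flexible enough to be continued along curves that meet neither $\sigma=0$ nor $\sigma=\infty$.

The construction can be kept away from any proper closed subscheme. This gives a stronger statement, from which the applications are drawn.

\begin{theorem}[Noncritical extensions]
\label{extension}
Let $X$ be an affine variety of dimension $n \ge 3$ over $\Fpbar$, and let $Z \subsetneq X$ be a closed subscheme such that $X-Z$ is smooth. Then every regular function on $Z$ extends to a regular function on $X$ having no critical point in $X-Z$.
\end{theorem}

Over a larger field, the top Chern class in $\CH_0(X)$ is an obstruction. For $p \ge 5$ there is no other.

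\begin{theorem}[The Chern class criterion]
\label{chern}
Let $X$ be a smooth affine variety of dimension $n \ge 3$ over an algebraically closed field of characteristic $p \ge 5$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has a regular function without critical points.
\item[(b)] $X$ has a nowhere vanishing regular $1$-form.
\item[(c)] $c_n(\Omega_X)=0$ in $\CH_0(X)$.
\end{enumerate}
\end{theorem}

Two techniques are borrowed. Controlling a differential by adding terms $a^p\xi$, whose differential is $a^p\,d\xi$, is a device of Poonen~\cite[Lemma~2.6]{Po}; $p$-th powers play a related role in~\cite{Ke}. Specializing a homotopy parameter to an element of the coordinate ring is familiar from the subtraction principle for Euler classes~\cite{BS}. The results on projective modules that we need over $\Fpbar$ are stated in Section~\ref{curvesection}.

Section~\ref{cancel} proves Theorems \ref{main} and~\ref{extension}, and Section~\ref{applications} gives consequences for critical loci, singular varieties, and pencils. Section~\ref{larger} proves Theorem~\ref{chern}, using only Sections \ref{generalsection} and~\ref{substitutionsection}.

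\section{Cancelling critical points}
\label{cancel}

Let $k$ be algebraically closed of characteristic $p>0$. Let $X=\Spec R$ be an affine variety of dimension $n \ge 3$ over $k$, and let $Z \subsetneq X$ be a closed subscheme such that $X^\circ:=X-Z$ is smooth. We write $I_Y$ for the ideal of a closed subscheme $Y$, giving closed subsets their reduced structure. For $f \in R$, let $\Crit(f) \subseteq X^\circ$ be the zero scheme of $df$. For $G \in R[\sigma]$, the differential $dG$ is always taken {\em with $\sigma$ held constant}, and $\Crit(G) \subseteq X^\circ \times \Aff^1$ is its zero scheme. If $C$ is a smooth curve in $X^\circ$, then $df|_C$ means the differential of $f|_C$.

\subsection{General position}
\label{generalsection}

All our general position arguments are the following dimension count. Let $Y$ be of finite type over $k$, let $L$ be a finite-dimensional vector space, and let $B \subseteq Y \times L$ be constructible. If each fiber of $B \to Y$ has codimension greater than $\dim Y$ in $L$, then a general element of $L$ lies outside the image of $B$.

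Suitable spaces $L$ are easy to find. Given an ideal $J \subseteq R$ and $r \ge 1$, multiply generators of $J$ by the monomials of degree less than $r$ in a set of algebra generators of $R$. The products span a finite-dimensional subspace of $J$ that surjects onto $R/\mm_x^r$ for every point $x$ outside the zero set of $J$.

The letter $Q$ will denote a fixed quadratic form, in the indicated variables, whose partial derivatives $Q_j$ are linearly independent. Such a form exists, and is unique up to linear substitution, if $p$ is odd or the number of variables is even.

\begin{lemma}[Normal forms]
\label{normalforms}
Every function on $Z$ has an extension $f \in R$ such that $\Crit(f)$ is finite and each of its points $P$ has formal coordinates of the following kind.
\begin{enumerate}
\item[(a)] If $p$ is odd or $n$ is even, then
$$f \equiv f(P)+x_1x_2+Q(x_3,\dots,x_n) \pmod{\mm_P^3}.$$
\item[(b)] If $p=2$ and $n$ is odd, then $f=h^2+x_1^3+Q(x_2,\dots,x_n)$ for some power series $h$.
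\end{enumerate}
\end{lemma}

\begin{proof}
Add to any extension a general element of a subspace of $I_Z$ that surjects onto $R/\mm_x^4$ for all $x \in X^\circ$. Being critical at $x$ is $n$ conditions, so at each critical point the terms of degrees $2$ and $3$ avoid any given proper closed condition that is invariant under coordinate changes. This proves~(a).

In case~(b) we may thus assume that the quadratic part is $cx_1^2+Q(x_2,\dots,x_n)$ and that the coefficient of $x_1^3$ is nonzero. Successive substitutions $x_j \mapsto x_j+(\text{higher order terms})$, for $j \ge 2$, remove all terms of degree at least $3$ that involve $x_2,\dots,x_n$, and do not alter that coefficient. What remains besides $Q$ is a series in $x_1$. Its even part is a square. Its odd part has order $3$, so it is the cube of a new coordinate. In both cases the critical points are isolated.
\end{proof}

\subsection{Substituting a $p$-th power for the parameter}
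\label{substitutionsection}

\begin{definition}
Let $f \in R$ have finite critical set $S \subset X^\circ$. A {\em cancelling family} for $f$ is a polynomial $G \in R[\sigma]$ together with an open and closed subscheme $W$ of $\Crit(G)$ such that
\begin{enumerate}
\item[(i)] $\dim W \le 1$, and $W$ is finite over $X$;
\item[(ii)] $W \cap \{\sigma=0\} = S \times \{0\}$ as sets;
\item[(iii)] $G|_{\sigma=0} \equiv f \pmod{\fa_0^3}$, where $\fa \subseteq R[\sigma]$ is the ideal of $W$ and $\fa_0 \subseteq R$ is its image under $\sigma \mapsto 0$.
\end{enumerate}
\end{definition}

Condition~(i) makes $W$ closed in $X \times \PP^1$, although it does not meet $\sigma=\infty$. Nothing is required of the rest of $\Crit(G)$.

\begin{lemma}[Cancellation]
\label{cancellation}
If $f$ has a cancelling family, then there exists $\tilde f \equiv f \pmod{I_Z}$ with no critical point in $X^\circ$.
\end{lemma}

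\begin{proof}
Adding an element of $\fa^3$ to $G$ changes $dG$ by a section of $\fa^2\Omega_X$. By Nakayama's lemma this does not change $\Crit(G)$ near $W$. So by~(iii) we may assume that $G|_{\sigma=0}=f$. The image $C_1$ of $W$ in $X$ is closed, lies in $X^\circ$, and has dimension at most~$1$.

Choose generators $a_1,\dots,a_r$ of $\fa^2$ with $a_1$ monic in $\sigma$; this is possible by~(i). Let $\xi_1,\dots,\xi_s$ generate the $k$-algebra $R$. Choose $N$ greater than the degrees in $\sigma$ of $G$ and of all the $\sigma a_i^p$. Let $L \subseteq \sigma\fa^3$ be the $k$-span of the elements
$$\sigma a_i^p\,\xi_j \qquad\text{and}\qquad \sigma^{N-p\deg a_1}a_1^p\,\xi_j .$$
View polynomials of degree at most $N$ as sections of $\OO(N)$ on $X \times \PP^1$, and their differentials as sections of $\Omega_X \otimes \OO(N)$. The differentials of elements of $L$ span the fiber of this bundle at each point of
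$$Y:=\bigl(C_1 \times (\PP^1-\{0\})\bigr) - W.$$
Indeed, the elements of the first kind suffice where $\sigma \ne \infty$, and those of the second kind where $\sigma=\infty$. Since $\dim Y \le 2<n$, there exists $F \in G+L$ such that $dF$ has no zero on $Y$.

Let $\Gamma \subseteq X^\circ \times \PP^1$ be the zero set of $dF$. Then $W$ is open in $\Gamma$. Since $F|_{\sigma=0}=f$, condition~(ii) shows that $\Gamma \cap (C_1 \times \PP^1)=W$. Let $C_2$ be the union of $Z$ and the image of $\Gamma-W$ in $X$. This set is closed because $\PP^1$ is proper, and it is disjoint from $C_1$. Choose $\alpha \in I_{C_1}$ and $\beta \in I_{C_2} \cap I_Z$ with $\alpha+\beta=1$. Write $F=\sum_j F_j\sigma^j$, and define
$$\tilde f:=\sum_{j=0}^N \alpha^{p(N-j)}\beta^{pj}F_j .$$
Then $\tilde f \equiv F_0=f \pmod{I_Z}$, and $d\tilde f=\sum_j \alpha^{p(N-j)}\beta^{pj}\,dF_j$. Hence $x \in X^\circ$ is critical for $\tilde f$ if and only if $(x,\beta(x)^p/\alpha(x)^p) \in \Gamma$.

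If $x \in C_1$, this point is $(x,\infty)$, which is not in $W$ and hence not in $\Gamma$. If $x \in C_2$, it is $(x,0)$, which is not in $\Gamma$ because $S \subseteq C_1$. For any other $x$, no point of $\Gamma$ lies above $x$.
\end{proof}

\subsection{Curves through a finite set}
\label{curvesection}

For the rest of Section~\ref{cancel}, let $k=\Fpbar$. This hypothesis enters only through two known results.

\begin{enumerate}
\item[(A)] (Mandal and Murthy~\cite{MM}, building on~\cite{MKMR}; see~\cite[Theorem~2.4]{Das}.) Let $I \subset R$ be an ideal such that $I/I^2$ is minimally generated by the classes of $n=\dim R$ elements $x_1,\dots,x_n$. Then $I=(a_1,\dots,a_n)$ for some $a_i \equiv x_i \pmod{I^2}$.
\item[(B)] (Vaserstein~\cite[Corollary~17.3]{VS}.) A finitely generated $\Fpbar$-algebra of dimension $d$ has stable range at most $\max(2,d)$. In particular, for $n>\max(2,d)$ the group generated by the elementary $n \times n$ matrices acts transitively on unimodular columns of length $n$.
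\end{enumerate}

If $E \subset X^\circ$ is a nonempty finite set, {\em coordinates at $E$} are elements $x_1,\dots,x_n \in I_E$ that generate $I_E/I_E^2$. We then write $dx:=dx_1 \wedge \dots \wedge dx_n$.

\begin{lemma}[Curves avoiding a closed set]
\label{curves}
Let $x_1,\dots,x_n$ be coordinates at $E$, and let $K \ge 2$. Let $V \supseteq Z$ be a closed subset disjoint from $E$, and let $C \subset X$ be closed of dimension at most $1$. Then there exist $b_i \equiv x_i \pmod{I_E^K}$ such that the scheme $D=\{b_2=\dots=b_n=0\}$ is smooth of pure dimension $1$,
$$D \cap V=\emptyset, \qquad D \cap C \subseteq E \quad \text{as sets},$$
and the divisor of $b_1|_D$ is the reduced divisor $E$.
\end{lemma}

\begin{proof}
Let $a=(a_i)$ be the column given by~(A). Then $x=Ma$ for a matrix $M \equiv 1 \pmod{I_E}$. Put $\epsilon=\det M$. Every element of $\SL_n(R/I_E^K)$ is a product of elementary matrices, and so lifts to $\SL_n(R)$. After changing the generators of $I_E$ by such a lift, we may assume that
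\begin{equation}
\label{congruence}
x_1 \equiv \epsilon a_1, \qquad x_j \equiv a_j \quad (j \ge 2) \pmod{I_E^K}.
\end{equation}

Enlarge $V$ to contain $\{\epsilon=0\}$. It is still disjoint from $E$, so $\dim V \le n-1$ and $a$ is unimodular on $V$. By~(B), a product of elementary matrices over $R/I_V$ carries $a$ to $(0,1,0,\dots,0)$. Since $I_E^K+I_V=R$, their off-diagonal entries lift to $I_E^K$. Thus we may assume also that $a_2=1$ on $V$, keeping~\eqref{congruence}.

Put $b_1=\epsilon a_1$ and $b_j=a_j+\lambda_ja_1$ for $j \ge 2$. Here the $\lambda_j$ are general elements of a subspace of $I_E^KI_V$ that surjects onto $R/\mm_x^2$ for all $x \notin E \cup V$. Then $D$ misses $V$, and $D \cap \{a_1=0\}=E$ as schemes. This gives smoothness at $E$ and the claim about $b_1$. At a point outside $V$ where $a_1 \ne 0$, lying on $D$ imposes $n-1 \ge 2$ conditions, and linear dependence of $db_2,\dots,db_n$ imposes two more. The dimension count gives the remaining claims.
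\end{proof}

We will move critical points along graphs $\{\sigma=u\}$ over such curves. The next lemma supplies equations for the graph that remain usable where $du|_D$ vanishes.

\begin{lemma}[Equations for a graph]
\label{graph}
Let $x_1,\dots,x_n$ be coordinates at $E$, let $K \ge 1$, and let $b_j \equiv x_j \pmod{I_E^{K+1}}$ for $j \ge 2$. Let $D \subset X^\circ$ be a smooth curve containing $E$ that is a union of connected components of the scheme $\{b_2=\dots=b_n=0\}$, and suppose that $dx$ has no zero on $D$. Let $u \in R$ be such that $du|_D$ has finitely many zeros, and let $W_D \subset D \times \Aff^1$ be the graph $\{\sigma=u\}$. Then there exist $v \in R$ and $y_1,\dots,y_n \in R[\sigma]$ such that
\begin{enumerate}
\item[(a)] $y_1,\dots,y_n$ generate the ideal of $W_D$ in a neighborhood of $W_D$ in $X \times \Aff^1$;
\item[(b)] $dv,dy_2,\dots,dy_n$ form a basis of $\Omega_X$ at each point of $W_D$;
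\item[(c)] $v \equiv x_1$, $y_1 \equiv u-\sigma$, and $y_j \equiv x_j$ for $j \ge 2$, modulo $I_E^KR[\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v \equiv x_1 \pmod{I_E^{K+1}}$ such that $dv|_D$ is nonzero at every zero of $du|_D$ and somewhere on each component of $D$. (At points of $E$ it is nonzero automatically.) Define $A,B \in \OO(D)$ by the equations
\begin{align*}
dv \wedge du \wedge db_3 \wedge \dots \wedge db_n &= A\,dx, \\
dv \wedge db_2 \wedge db_3 \wedge \dots \wedge db_n &= B\,dx
\end{align*}
along $D$. Then $B \equiv 1 \pmod{I_E^K}$, and the zeros of $B$ are those of $dv|_D$. At these finitely many points, $db_2 \wedge du \wedge db_3 \wedge \dots \wedge db_n \ne 0$. Replacing $v$ by $v+wb_2$ for a suitable $w \in I_E^{K+1}$ therefore makes $A$ nonzero there, and does not change $B$.

Now $c_0A+\lambda_0B=1$ for some $c_0,\lambda_0 \in \OO(D)$. Put $c=c_0(1-B)$ and $\lambda=\lambda_0+c_0A$. Then $cA+\lambda B=1$, and the matrix
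$$\begin{pmatrix} B+Ac & A(\lambda-1) \\ c & \lambda \end{pmatrix}$$
has determinant $1$ and is congruent to the identity modulo $I_E^K$. Lift it to a matrix over $R$ satisfying the same congruence, and let $(y_1,y_2)$ be the result of applying the lift to the column $(u-\sigma,b_2)$. Put $y_j=b_j$ for $j \ge 3$. Then (a) and~(c) hold. Along $W_D$ we have $dy_2=c\,du+\lambda\,db_2$, so $dv \wedge dy_2 \wedge \dots \wedge dy_n=(cA+\lambda B)\,dx=dx$.
\end{proof}

\subsection{Characteristic $2$ and odd dimension}

This case is the easier one, because the normal form already contains a term $x_1^p \cdot x_1$.

\begin{lemma}[Cancelling degenerate points]
\label{degenerate}
If $f$ is as in Lemma~\ref{normalforms}(b) and its critical set $S$ is nonempty, then $f$ has a cancelling family.
\end{lemma}

\begin{proof}
Choose coordinates $x_i$ at $S$ and $h \in R$ with
$$f \equiv h^2+x_1^3+Q(x_2,\dots,x_n) \pmod{I_S^6}.$$
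Apply Lemma~\ref{curves} with $E=S$, $K=7$, $V=Z \cup \{dx=0\}$, and $C=\emptyset$. Discard the components of $D$ that miss $S$. Then apply Lemma~\ref{graph} with $u=b_1$ and $K=6$, and put
$$G:=h^2+y_1^2v+Q(y_2,\dots,y_n).$$
We have $dG=y_1^2\,dv+\sum_{j \ge 2} Q_j(y)\,dy_j$, so the ideal of $\Crit(G)$ near $W_D$ is $(y_1^2,y_2,\dots,y_n)$. Thus $W_D$ is the support of an open and closed subscheme $W$ of $\Crit(G)$. Condition~(i) is clear, and (ii) holds because the zeros of $u|_D$ form $S$. The functions $y_i|_{\sigma=0}$ are coordinates at $S$, so $\fa_0 \supseteq I_S^2$. Finally $G|_{\sigma=0} \equiv f \pmod{I_S^6}$, which gives~(iii).
\end{proof}

\subsection{Nondegenerate critical points}

\begin{lemma}[Cancelling nondegenerate points]
\label{nondegenerate}
If $f$ is as in Lemma~\ref{normalforms}(a) and its critical set $S$ is nonempty, then $f$ has a cancelling family.
\end{lemma}

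\begin{proof}
Lemma~\ref{curves}, with $E=S$, $K=2$, and $V=Z$, gives coordinates $t_1,\dots,t_n$ at $S$ such that
\begin{equation}
\label{quadratic}
f \equiv h^p+t_1t_2+Q(t_3,\dots,t_n) \pmod{I_S^3}
\end{equation}
for some $h \in R$, and such that $\{t_2=\dots=t_n=0\}$ is a smooth curve in $X^\circ$ on which $t_1$ has divisor $S$. Let $C$ be the union of its components that meet $S$. The set $T$ of zeros of $dt_1|_C$ is finite and disjoint from $S$. These are the points where collisions will occur.

\bigskip
\noindent{\em Step 1: Coordinates at the points of $T$.}
Let $P \in T$. Split the expansion of $t_1|_C$ at $P$ into the terms whose exponents are divisible by $p$ and the others. The sum of the latter has order $e \ge 2$ prime to $p$, so it equals $s^e$ for a formal uniformizer $s$. Thus
$$t_1|_C=(\sigma_P+\gamma(s))^p+s^e, \qquad \sigma_P \in k^\times, \quad \gamma \in s\,k[[s]].$$
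Let $r$ be the order of $\gamma(s)^p+s^e$, so that $r \le e$, and put
$$\mu:=r+p(e-1), \qquad M:=p+e, \qquad K:=\mu+M+4.$$
These numbers depend on $P$; we add a subscript when necessary. Put $x_1=t_2$ and $x_j=t_j$ for $j \ge 3$, and choose $x_2 \in R$ restricting to $s$ modulo $s^K$. These are coordinates at $P$. Truncate $\gamma$ modulo $s^K$ to a polynomial. By the Chinese remainder theorem, we can add to $t_1$ an element of $I_C \cap I_S^2$ so that, for all $P \in T$ at once,
\begin{equation}
\label{t1}
t_1 \equiv (\sigma_P+\gamma(x_2))^p+x_2^e \pmod{\mm_P^K}.
\end{equation}
This affects neither $t_1|_C$ nor~\eqref{quadratic}.

\bigskip
\noindent{\em Step 2: The main curve.}
Let $W_C$ be the subscheme $\{t_1=\sigma^p\}$ of $C \times \Aff^1$, and let $\fc \subset R[\sigma]$ be its ideal. It is finite over $C$, its only point above $P \in T$ is $w_P:=(P,\sigma_P)$, and it is smooth away from these points. Define
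$$G_C:=t_2(t_1-\sigma^p)+t_2^{p+1}+Q(t_3,\dots,t_n).$$
Then
$$dG_C=t_2\,dt_1+(t_1-\sigma^p+t_2^p)\,dt_2+\sum_{j \ge 3}Q_j(t)\,dt_j .$$
The $dt_i$ form a basis of $\Omega_X$ along $C-T$. Hence $\Crit(G_C)=W_C$ as schemes near each point of $W_C$ other than the $w_P$. For $P \in T$, put $u:=\sigma_P+\gamma(x_2)+x_1$. By~\eqref{t1},
\begin{equation}
\label{model}
G_C \equiv (u-\sigma)^px_1+x_1x_2^e+Q(x_3,\dots,x_n) \pmod{\mm_P^KR[\sigma]}.
\end{equation}
The right side has a second critical branch, $\{x_2=\dots=x_n=0,\ \sigma=u\}$. We next continue this branch globally.

\bigskip
\noindent{\em Step 3: The auxiliary curves.}
Treat the points $P \in T$ in turn. Apply Lemma~\ref{curves} to $E=\{P\}$, the exponent $K+1$, and the curve $C$. Take for $V$ the union of $Z$, $\{dx=0\}$, $\{u=0\}$, and the curves already constructed in this step. Let $D_P$ be the component through $P$ of the resulting curve. The $D_P$ are pairwise disjoint, $D_P \cap C=\{P\}$, and $u$ is a unit on $D_P$. Both $x_1$ and $u-\sigma_P$ are uniformizers of $D_P$ at $P$.

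Let $W_P$ be the graph $\{\sigma=u\}$ over $D_P$, and let $\fd_P \subset R[\sigma]$ be its ideal. With $v$ and $y_i$ from Lemma~\ref{graph}, define
$$G_P:=y_1^pv+b_1y_2^e+Q(y_3,\dots,y_n).$$
By~\eqref{model}, $G_P \equiv G_C \pmod{\mm_P^KR[\sigma]}$. Near $W_P$ write $db_1=\beta_1\,dv+\sum_{j \ge 2}\beta_j\,dy_j$. Then
$$dG_P=(y_1^p+\beta_1y_2^e)\,dv+y_2^{e-1}(eb_1+\beta_2y_2)\,dy_2+\sum_{j \ge 3}\bigl(Q_j(y)+\beta_jy_2^e\bigr)\,dy_j .$$
The only zero of $eb_1$ on $W_P$ is $w_P$. So near every other point of $W_P$, the ideal of $\Crit(G_P)$ is
\begin{equation}
\label{flatideal}
(y_1^p,\ y_2^{e-1},\ y_3,\dots,y_n),
\end{equation}
which contains $\fd_P^{M-2}$.

\bigskip
\noindent{\em Step 4: Gluing.}
Let $\nn_P \subset R[\sigma]$ be the ideal of $w_P$. The curves $W_C$ and $W_P$ meet only at $w_P$, and $x_1 \in \fc$ is a uniformizer of $W_P$ there. Hence $\fc+\fd_P=\nn_P$, and
$$G_P-G_C \in \nn_P^K=\nn_P^{\mu+2}(\fc+\fd_P)^{M+2} \subseteq \nn_P^{\mu+2}\fc^3+\fd_P^M .$$
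Choose $\epsilon_P \in \nn_P^{\mu+2}\fc^3$ congruent to $G_P-G_C$ modulo $\fd_P^M$. Choose $\chi_P \in R[\sigma]$ congruent to $1$ modulo $\fd_P^{K_P}$, and to $0$ modulo $\fd_{P'}^{K_{P'}}$ for all $P' \ne P$. Define
$$G:=h^p+G_C+\sum_{P \in T}\chi_P\epsilon_P .$$
Then $G-h^p$ is congruent to $G_C$ modulo $\fc^3$, and for each $P \in T$ it is congruent to $G_C$ modulo $\nn_P^{\mu+2}$ and to $G_P$ modulo $\fd_P^M$. By Nakayama's lemma, away from the points $w_P$ the ideal of $\Crit(G)$ equals $\fc$ near $W_C$ and equals~\eqref{flatideal} near $W_P$.

\bigskip
\noindent{\em Claim:} Near $w_P$, the support of $\Crit(G)$ is $W_C \cup W_P$.

\bigskip
\noindent{\em Proof of Claim:}
Set $\sigma=\sigma_P$ in the right side of~\eqref{model}. The partial derivatives of the resulting function generate the ideal
$$\bigl((x_1+\gamma(x_2))^p+x_2^e,\ \ x_1x_2^{e-1},\ \ x_3,\dots,x_n\bigr)$$
of $\OO_{X,P}$. Its colength is $r+p(e-1)=\mu$: the factor $x_1$ of the second generator contributes $r$, and each factor $x_2$ contributes $p$. In particular it contains $\mm_P^\mu$. The partial derivatives of $G|_{\sigma=\sigma_P}$ agree with these modulo $\mm_P^{\mu+1}$, so they generate the same ideal.

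The local ring $A$ of $\Crit(G)$ at $w_P$ is the quotient of a regular local ring of dimension $n+1$ by $n$ elements, and we have shown that $A/(\sigma-\sigma_P)$ has length $\mu$. So $A$ is Cohen--Macaulay of dimension $1$. By~\cite[Lemma~A.2.7]{Fu}, $\mu$ is a sum of positive terms, one for each irreducible component of $\Spec A$: the multiplicity of the component times the order of $\sigma-\sigma_P$ on it.

The components of $W_C$ have multiplicity $1$. By the same formula for $W_C$, they contribute in total the order of $t_1-\sigma_P^p$ on $C$, which is $r$. By~\eqref{flatideal}, $W_P$ contributes $p(e-1)$. These add up to $\mu$, so there is no other component.

\bigskip
\noindent{\em End of proof of Lemma~\ref{nondegenerate}:}
The set $W_C \cup \bigcup_P W_P$ therefore supports an open and closed subscheme $W$ of $\Crit(G)$, and $W$ satisfies~(i). The curves $W_P$ miss $\sigma=0$, since $u$ is a unit on $D_P$. The scheme $W_C \cap \{\sigma=0\}$ is the reduced scheme $S$. So (ii) holds and $\fa_0=I_S$. Finally
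$$G|_{\sigma=0} \equiv h^p+G_C|_{\sigma=0} \equiv f \pmod{I_S^3}$$
by~\eqref{quadratic}, since $p+1 \ge 3$.
\end{proof}

\subsection{Proofs of the theorems over $\Fpbar$}

\begin{proof}[Proof of Theorem~\ref{extension}]
Choose an extension $f$ as in Lemma~\ref{normalforms}. If it has critical points in $X^\circ$, then it has a cancelling family by Lemma~\ref{degenerate} or Lemma~\ref{nondegenerate}, and Lemma~\ref{cancellation} removes them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
This is the case of Theorem~\ref{extension} in which $Z$ is empty.
\end{proof}

\section{Applications}
\label{applications}

In this section the ground field is $\Fpbar$, and $X$ is a variety of dimension $n \ge 3$.

\subsection{Prescribed critical loci}

Every closed discrete subset of a Stein manifold is the critical locus of a holomorphic function~\cite[Corollary~2.2]{F03}. In our setting the subset may have any dimension.

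\begin{cor}
If $X$ is smooth and affine, then every closed subset $Y \subseteq X$ is the set of critical points of a regular function on $X$.
\end{cor}

\begin{proof}
We may assume that $Y \ne X$. Apply Theorem~\ref{extension} to the zero function on the subscheme defined by $I_Y^2$.
\end{proof}

\subsection{Singular varieties}

Forstneri\v{c}~\cite{F16} extended his theorem to reduced Stein spaces, using Zariski tangent spaces to define critical points. The algebraic statement holds too.

\begin{cor}
If $X$ is affine, then there exists $f \in \OO(X)$ such that $f-f(x) \notin \mm_x^2$ for all $x \in X$.
\end{cor}

\begin{proof}
Let $Y$ be the singular locus. Since $\dim Y<n \le \dim \mm_x/\mm_x^2$, a general linear combination of algebra generators of $\OO(X)$ has the required property at all $x \in Y$. Apply Theorem~\ref{extension} to its restriction to the subscheme defined by $I_Y^2$.
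\end{proof}

\subsection{Smooth fibrations through a subvariety}

\begin{cor}
Let $X$ be smooth and affine, and let $Y \subsetneq X$ be a smooth closed subvariety. Then $Y$ lies in a fiber of a smooth morphism $X \to \Aff^1$ if and only if its conormal bundle has a nowhere vanishing section.
\end{cor}

\begin{proof}
If $f$ is smooth and constant on $Y$, then $df$ gives such a section. Conversely, regard the section as an element of $I_Y/I_Y^2 \subset \OO(X)/I_Y^2$, and extend it by Theorem~\ref{extension}.
\end{proof}

The condition holds if $\dim Y<n/2$, or if $Y$ is a principal divisor. Compare~\cite[Corollary~2.4]{F03}.

\subsection{Pencils}

\begin{cor}
Let $X$ be smooth and projective, and let $H$ be an effective ample divisor. Then for some $m \ge 1$ there is a pencil containing $mH$ whose other members are all smooth away from $H$.
\end{cor}

\begin{proof}
Let $s_0$ be a section of $\OO(H)$ defining $H$. Write a noncritical function on $X-H$ as $s/s_0^m$, and take the pencil spanned by $s$ and $s_0^m$.
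\end{proof}

\begin{rem}
If the data in any of these statements are defined over a finite field, then the function is defined over a finite extension. Our proof does not bound the degree of that extension.
\end{rem}

\section{Open questions}
\label{open}

\begin{question}
Does every smooth affine surface over $\Fpbar$ have a regular function without critical points?
\end{question}

The proof of Lemma~\ref{cancellation} fails for surfaces, because general position no longer separates $C_1$ from $C_2$.

\begin{question}
Does Theorem~\ref{chern} hold over every algebraically closed field?
\end{question}

In characteristics $2$ and $3$ we have proved it only over $\Fpbar$, since the auxiliary curves of Lemma~\ref{nondegenerate} depend on (A) and~(B). In characteristic $0$ we have no replacement for the substitution in Lemma~\ref{cancellation}.

\section{Larger ground fields}
\label{larger}

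Let $k$ be algebraically closed of characteristic $p \ge 5$, let $X=\Spec R$ be smooth of dimension $n \ge 3$, and take $Z=\emptyset$. In Theorem~\ref{chern}, it is clear that (a) implies~(b). Conditions (b) and~(c) are equivalent by Murthy's theorem~\cite{Mu}: a vector bundle of rank $n$ on a smooth affine variety of dimension $n$ over an algebraically closed field has a nowhere vanishing section if and only if its top Chern class is zero.

So fix a nowhere vanishing $1$-form $\omega$ on $X$. The zeros of the family of forms $df-\sigma\omega$ make up a curve that is finite over $X$. We will show that a family of exact forms has the same zeros near that curve. No auxiliary curves are needed when $p \ge 5$.

\subsection{The curve of zeros}

\begin{lemma}
\label{generalf}
There exists $f \in R$ such that
\begin{enumerate}
\item[(a)] the zero scheme $W \subset X \times \Aff^1$ of $df-\sigma\omega$ is empty or smooth of pure dimension $1$;
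\item[(b)] the differential of the function $\sigma$ on $W$ has only simple zeros;
\item[(c)] at each critical point of $f$, the Hessian $H$ is nondegenerate, and $H^{-1}(\omega,\omega) \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f$ general in a space that surjects onto $R/\mm_x^4$ for all $x$. Then (c) follows as in Lemma~\ref{normalforms}. For a point $(x,\sigma)$ to lie on $W$ is $n$ conditions on the linear terms of $f$. Since $\dim(X \times \Aff^1)=n+1$, it suffices to show that failure of (a) or~(b) at that point imposes at least two further conditions.

In local coordinates, let $J$ be the Jacobian matrix of $df-\sigma\omega$ with respect to the coordinates on $X$. As the quadratic terms of $f$ vary, $J$ runs over a translate of the space of symmetric matrices. If (a) fails, then some nonzero $v'$ with $\omega(v')=0$ lies in the left kernel of $J$. This is $n$ conditions for each $[v'] \in \PP^{n-2}$, so it has codimension at least~$2$.

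Suppose that there is no such $v'$, but that $\sigma|_W$ is critical at the point. Then $\det J=0$, which is one condition on the quadratic terms. The right and left kernels of $J$ are spanned by vectors $v$ and $v'$, with $\omega(v') \ne 0$. Parametrize $W$ by $s$, with velocity $v$ at $s=0$. Expanding $df=\sigma\omega$ to second order and pairing with $v'$ shows that the coefficient of $s^2$ in $\sigma$ is
$$\frac{D^3f(v,v,v')}{2\,\omega(v')}+(\text{terms independent of the cubic part of } f).$$
Since $p \ge 5$, its vanishing is a nontrivial condition on the cubic terms.
\end{proof}

Fix such an $f$, and assume that its critical set $S$ is nonempty. Since $\omega$ has no zeros, $W$ is the graph of a function $g$ on a smooth closed curve $C \subset X$, and $df=g\omega$ along $C$. Let $\omega_C$ be the pullback of $\omega$ to $C$, and let $T$ be the finite set of zeros of $dg$. If $v$ spans the tangent line of $C$ at $P \in S$, then $Hv=dg(v)\,\omega$. So by~(c),
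\begin{equation}
\label{atS}
dg(v) \ne 0, \qquad \omega(v) \ne 0, \qquad H(v,v) \ne 0.
\end{equation}
In particular $S$ is the divisor of $g$, and $S \cap T=\emptyset$.

\begin{lemma}
\label{exact}
There exists a $1$-form $\eta$ on $C$ such that $\eta$ and $g\eta$ are exact, $\eta$ agrees with $\omega_C$ at the points of $S$, and the zeros of $\eta$ are simple and lie outside $S \cup T$.
\end{lemma}

\begin{proof}
Let $\calB$ be the set of forms $\eta$ such that $\eta$ and $g\eta$ are exact. It contains $dg$ and $g\,dg$, since $p \ge 5$. It is the kernel of a homomorphism of finitely generated $\OO(C)^p$-modules, so its formation commutes with completion. At $P \in T$ we have $g=g(P)+s^2$ for a formal uniformizer $s$, and both $ds$ and $g\,ds$ are exact. Hence some element of $\calB$ is nonzero at $P$.

Taking a combination with coefficients in $\OO(C)^p$, we obtain $\eta_1 \in \calB$ that is nonzero on $T$ and agrees with $\omega_C$ on $S$. Put $\eta=\eta_1+(a+bg)g^p\,dg$ with $a,b \in k$. This does not change the values on $S \cup T$. At any other point a multiple zero is two conditions on $(a,b)$, so a general choice works.
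\end{proof}

\subsection{End of proof}

Let $\calN=I_C/I_C^2$. Since $C$ is smooth and affine, there is an isomorphism of algebras
$$R/I_C^3 \simeq \OO(C) \oplus \calN \oplus \Sym^2\calN .$$
It determines a complement to the tangent line of $C$ at each point. The choices modulo $I_C^2$ form a torsor under $\Hom(\Omega_C,\calN)$, and each lifts, so we may prescribe the complement at finitely many points. At $P \in S$ we take the orthogonal complement for $H$, as~\eqref{atS} allows. Then $f \equiv f|_C+q_P \pmod{\mm_P^3}$ with $q_P \in \Sym^2\calN(P)$ nondegenerate.

Write $\calN=\calL \oplus \OO_Cy_3 \oplus \dots \oplus \OO_Cy_n$, with $\calL$ invertible. The elementary automorphisms of this sum generate a group that surjects onto $\prod_{P \in S}\SL(\calN(P))$. So we may choose the decomposition such that
$$q_P=c_P+y_3^2+\dots+y_n^2, \qquad c_P \in \calL^{2}(P),$$
for all $P \in S$.

Take $\eta$ from Lemma~\ref{exact}, and choose $\psi_0,\psi_1 \in \OO(C)$ with $d\psi_0=g\eta$ and $d\psi_1=\eta$. For sections $\nu$ of $\calL$ and $c$ of $\calL^2$, let $G \in R[\sigma]$ satisfy
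$$G \equiv \psi_0-\sigma\psi_1+(g-\sigma)\nu+c+y_3^2+\dots+y_n^2 \pmod{I_C^3R[\sigma]}.$$
Let $x$ be a local coordinate on $C$ and $y$ a local generator of $\calL$. Write $\eta=\eta_0\,dx$, $\nu=\nu_0y$, and $c=c_0y^2$. The ideal $I_W$ of $W$ is locally generated by $g-\sigma,y,y_3,\dots,y_n$, and modulo $I_W^2$ we have
$$\frac{\partial G}{\partial x} \equiv \eta_0(g-\sigma)+g'\nu_0y, \qquad
\frac{\partial G}{\partial y} \equiv \nu_0(g-\sigma)+2c_0y, \qquad
\frac{\partial G}{\partial y_j} \equiv 2y_j .$$

A family of forms $\theta$ vanishing on $W$ has a derivative along $W$, which maps the normal bundle of $W$ to the restriction of $\Omega_X$ to $C$. Its determinant $\Delta(\theta)$ is a section of
$$\det(I_W/I_W^2) \otimes \det \Omega_X \simeq \calL \otimes (\Omega_C \otimes \calL).$$
The zero scheme of $\theta$ equals $W$ near $W$ exactly when $\Delta(\theta)$ has no zero. Thus $\delta:=2^{2-n}\Delta(df-\sigma\omega)$ has no zero. The formulas above show that $dG$ vanishes on $W$ and that
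$$2^{2-n}\Delta(dG)=2c\eta-\nu^2\,dg .$$

Suppose that $P \in S$, $\nu(P)=0$, and $c(P)=c_P$. Since $d\psi_0=g\eta$ and $df|_C=g\omega_C$, the function $G|_{\sigma=0}-f$ is then constant modulo $\mm_P^3$. The curve $W$ is transverse to $\sigma=0$ at $P$, so the derivatives of $dG$ and $df-\sigma\omega$ there both equal $H$. Therefore
\begin{equation}
\label{match}
2c_P\,\eta(P)=\delta(P).
\end{equation}

Now choose $\nu$ to vanish on $S$ and to satisfy $\nu^2\,dg=-\delta$ at each zero of $\eta$. This is possible because $dg \ne 0$ at those points and $k$ is algebraically closed. The zeros of $\eta$ are simple, so
$$c:=\frac{\delta+\nu^2\,dg}{2\eta}$$
is a regular section of $\calL^2$. For these choices $\Delta(dG)=2^{n-2}\delta$ has no zero, so $W$ is an open and closed subscheme of $\Crit(G)$.

The curve $W$ is finite over $X$, and it meets $\sigma=0$ in the reduced scheme $S$. By~\eqref{match}, $c(P)=c_P$ for all $P \in S$. Hence, after adding a $p$-th power to $G$ to correct the constants, we have $G|_{\sigma=0} \equiv f \pmod{I_S^3}$. So $(G,W)$ is a cancelling family for $f$, and Lemma~\ref{cancellation} yields a function without critical points. Theorem~\ref{chern} follows. \qed

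\end{document}
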